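# Counting triangular modular curves of small genus by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duque-Rosero and Voight proved that there are finitely many Borel-type triangular modular curves of admissible prime level and given genus, and counted those of genus at most 2 by computer. We reprove their theorem, including all six counts, without a computer. Admissibility has a one-line criterion, and the residue field is determined by congruences together with the integrality of the genus. The enumeration then reduces to adding three small integers at a time.

## 1. The theorem and what is new

Let $2\le a\le b\le c$ be integers with $\mu=1-\frac1a-\frac1b-\frac1c>0$. As is well known, $\mu\ge 1/42$. The letter $s$ runs over the three *entries* $a,b,c$, with multiplicity. At most one entry equals 2. Put
$$\xi_s=-e^{\pi i/s},\qquad t_s=\xi_s+\xi_s^{-1}.$$
The standard generators $\delta_a,\delta_b,\delta_c$ of the triangle group $\Delta=\Delta(a,b,c)\subset\mathrm{PSL}_2(\mathbb R)$ lift to matrices $A,B,C$ with $ABC=1$ and traces $t_a,t_b,t_c$. These are the negatives of the lifts in [CV, §2]; see also [T]. Put
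$$E=\mathbb Q(t_a^2,\,t_b^2,\,t_c^2,\,t_at_bt_c)\ \subseteq\ F=\mathbb Q(t_a,t_b,t_c).$$

We recall the definitions of [DV]. Let $\Delta^{(2)}$ be the subgroup generated by squares. The lifts of its elements span a quaternion order $\Lambda$ over $\mathbb Z_E$. Let $\mathfrak p$ be a prime of $E$ of norm $q=p^f$. If $\mathfrak p\nmid\operatorname{discrd}\Lambda$, then $\Lambda/\mathfrak p\Lambda\cong M_2(\mathbb F_q)$, and the conjugation action of $\Delta$ gives a homomorphism $\pi\colon\Delta\to\mathrm{PGL}_2(\mathbb F_q)$.

The prime $\mathfrak p$ is *admissible* if it does not divide $\operatorname{discrd}\Lambda$, is unramified in $F/E$, and each $\pi(\delta_s)$ has order $s$. The last condition excludes infinite entries. Let $\Gamma_0$ and $\Gamma_1$ be the preimages of the upper triangular and upper unipotent subgroups. The curves $X_0(a,b,c;\mathfrak p)$ and $X_1(a,b,c;\mathfrak p)$ are the corresponding quotients of the upper half-plane, with genera $g_0$ and $g_1$. As in [DV], we count one curve for each admissible $(a,b,c;\mathfrak p)$.

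**Theorem 1** (Duque-Rosero–Voight). *For every $g$ there are finitely many curves $X_0(a,b,c;\mathfrak p)$ and $X_1(a,b,c;\mathfrak p)$ of genus $g$ with $\mathfrak p$ admissible. For $g\le 2$ their numbers are:*

| | $g=0$ | $g=1$ | $g=2$ |
|---|---|---|---|
| $X_0$ | 69 | 248 | 453 |
| $X_1$ | 6 | 9 | 11 |

**The known proof.** The only proof I know is that of [DV]; see also the thesis [D]. It determines $\pi(\Delta)$ from a theorem of Clark and Voight [CV], which rests on Macbeath's classification of trace triples [M] and must be extended to primes dividing $2abc$. It analyses two coset actions and then runs a Magma enumeration, which computes residue fields and discriminants of quaternion orders. The reported running time is 1110 seconds, and the genus 2 list is not printed.

**The new proof.** We replace the quaternion and number field computations by the following description.

Say that $r=p^j$, with $j\ge1$, *fits* the triple if we can write
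$$r=\epsilon_s+sk_s\quad(s=a,b,c)\qquad\text{with}\qquad \sum_s(s-1)k_s\ \text{ even},$$
where $k_s\in\mathbb Z$, $\epsilon_s=0$ if $s=p$, and $\epsilon_s=\pm1$ otherwise. The $\epsilon_s$ are then unique. Indeed, the congruences leave a choice only when $s=2\neq p$, and parity decides it. Call $s$ *split* if $\epsilon_s=1$, and put
$$n_s=k_s+1+\epsilon_s=\begin{cases}(r-1)/s+2&\text{if }\epsilon_s=1,\\ r/p+1&\text{if }\epsilon_s=0,\\ (r+1)/s&\text{if }\epsilon_s=-1.\end{cases}$$
Since $(s-1)k_s=r+1-n_s$, the parity condition says that $n_a+n_b+n_c\equiv r+1\pmod 2$.

**Theorem 2.** *A prime $\mathfrak p$ above $p$ is admissible if and only if*

- **(A)** *each entry is equal to $p$ or prime to $p$, and*
- **(B)** *the triple is not a permutation of one of the form $(s,s,p)$.*

*In that case $q$ is the least power of $p$ that fits. Taking $r=q$ and $h=[\Gamma_0:\Gamma_1]$, we have*
$$n_a+n_b+n_c=q+3-2g_0,\tag{1}$$
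$$g_1=1+h\Big(g_0-1+\sum_{s\text{ split}}\big(1-\tfrac1s\big)\Big).\tag{2}$$

What is new relative to [DV] is the criterion (A), (B), the description of $q$ by parity, a short direct determination of the image at every admissible prime, and the resulting hand enumeration. Formula (2) removes the second coset analysis. The counts still require a finite check, which is printed in full.

Several ideas are borrowed. The cycle count behind (1), the resulting bound on $q$, and the use of parity for involutions come from [DV]. The irreducibility statement in §2 extends [CV, Lemma 5.5]. Recognising a subfield by traces goes back to [M].

Apart from the definitions and textbook algebra, we use the Riemann–Hurwitz formula and the classical list of finite subgroups of $\mathrm{PGL}_2$.

**Dickson's theorem** ([Di]; in this form [F, Theorems B and C]). *Let $G\subset \mathrm{PGL}_2(\overline{\mathbb F}_p)$ be a finite group preserving no set of one or two points of $\mathbb P^1(\overline{\mathbb F}_p)$. Then either $G$ is conjugate to $\mathrm{PSL}_2(\mathbb F_r)$ or $\mathrm{PGL}_2(\mathbb F_r)$ for a power $r$ of $p$, or $p$ is odd and $G\cong A_4$, $S_4$ or $A_5$.*

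## 2. Admissibility

For the matrix calculations here and in Lemma 3, we drop the ordering of the entries. If two entries are equal, we permute cyclically so that $a=b$.

The matrices $A$ and $B$ have no common eigenvector in $\mathbb C^2$. In a suitably scaled basis consisting of one eigenvector of each,
$$A=\begin{pmatrix}\xi_a&1\\0&\xi_a^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}\xi_b^{-1}&0\\u&\xi_b\end{pmatrix},\qquad u=t_c-\frac{\xi_a}{\xi_b}-\frac{\xi_b}{\xi_a}.$$
Reduce these matrices modulo a prime above $\mathfrak p$ in the ring of all algebraic integers, and write $\equiv$ for congruence modulo that prime. We obtain $\rho\colon\Delta\to\mathrm{PGL}_2(\overline{\mathbb F}_p)$, with finite image $G$.

The order of $\xi_s$ is $s$ for odd $s$ and $2s$ for even $s$. Hence $\xi_p\equiv1$, and $\xi_s$ has order prime to $p$ whenever $p\nmid s$. Also $t_s\in\mathbb Q(t_s^2)$ if $s$ is odd or $s=2$.

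We make two observations.

**(i)** *We have $\mathfrak p\nmid\operatorname{discrd}\Lambda$ if and only if $\rho(\Delta^{(2)})$ has no fixed point on $\mathbb P^1(\overline{\mathbb F}_p)$. In that case $\pi$ is conjugate to $\rho$.*

The ideal $(\operatorname{discrd}\Lambda)^2$ is generated by the determinants $\det(\operatorname{tr}\gamma_i\gamma_j)$, where $\gamma_1,\dots,\gamma_4$ are lifts of elements of $\Delta^{(2)}$. The trace form on $M_2(\overline{\mathbb F}_p)$ is nondegenerate. So this ideal is prime to $\mathfrak p$ exactly when the reduced lifts span $M_2(\overline{\mathbb F}_p)$. By Burnside's theorem, this means that they have no common eigenvector. Reduction is then a $\Delta$-equivariant isomorphism $\Lambda\otimes_{\mathbb Z_E}\overline{\mathbb F}_p\to M_2(\overline{\mathbb F}_p)$, and Skolem–Noether gives the conjugacy.

**(ii)** *If $G$ has no fixed point, then the $\rho(\delta_s)$ have orders $a,b,c$ if and only if* (A) *holds.*

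No $\rho(\delta_s)$ is trivial, since otherwise $G$ would be cyclic and have a fixed point. The ratio of the eigenvalues of $\rho(\delta_s)$ is the reduction of $e^{2\pi i/s}$. So its order is $p$ if $s$ is a power of $p$, and is the prime-to-$p$ part of $s$ otherwise.

**Necessity of (A) and (B).** If $\mathfrak p$ is admissible, then $G$ has no fixed point by (i), and (A) follows from (ii). If (B) failed, we would have $a=b$ and $c=p$. Then $u=t_p-2\equiv0$, and $G$ would have a fixed point.

**Sufficiency.** Assume (A) and (B). If $G$ had a fixed point, then $ABC=1$ would give $\xi_a^{\pm1}\xi_b^{\pm1}\xi_c^{\pm1}\equiv1$ for some signs. Reduction is injective on roots of unity of order prime to $p$, so
$$\prod_{s\ne p}\xi_s^{\pm1}=1\quad\text{in }\mathbb C.$$
With one or three factors, this says that $\sum_{s\ne p}\pm1/s$ is an odd integer, contradicting $\mu>0$. With two factors, it forces those two entries to be equal. With none, the triple is $(p,p,p)$. These last two cases contradict (B).

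So $G$ has no fixed point, and its generators have orders $a,b,c$. Moreover, $G$ preserves no pair of points. Otherwise two of the three generators would swap the points, and both would have order 2.

The normal subgroup $\rho(\Delta^{(2)})$ is nontrivial, since some entry exceeds 2. Its fixed set is therefore a $G$-invariant set of at most two points, and so is empty. By (i), $\mathfrak p\nmid\operatorname{discrd}\Lambda$.

Finally, the field $K=\mathbb Q(\xi_s:s\ne p)$ is unramified at $p$, and $F\subseteq EK$ because $t_p\in\mathbb Q(t_p^2)$. So $\mathfrak p$ is unramified in $F/E$, and is admissible. ∎

From now on $\mathfrak p$ is admissible.

## 3. The norm, the image and the genera

### The norm

Let $E'\subseteq K$ be the field obtained by replacing $t_p$ by $2$ wherever it occurs in the four generators of $E$. This does not change their reductions.

If $p$ is odd and is an entry, then $E=E'(t_p)$. Otherwise $E=E'$: when $p=2$ is an entry, the other two entries are odd and their traces generate both fields. Now $p$ is totally ramified in $\mathbb Q(t_p)$ and unramified in $E'$. Hence $E$ and $E'$ have the same residue degree $f$, and the same number
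$$w=[E':\mathbb Q]/f\tag{3}$$
of primes above $p$.

Let $\sigma_j\in\operatorname{Gal}(K/\mathbb Q)$ raise each $\xi_s$ with $s\neq p$ to the power $j$. Since $\xi_s^s=(-1)^{s-1}$,
$$\sigma_j(t_s)=(-1)^{(s-1)k}\,t_s\qquad\text{if } j=\pm1+sk.\tag{4}$$

We claim that, for a power $r$ of $p$, the following are equivalent:

- (α) $r$ fits.
- (β) $\sigma_r$ fixes $E'$, that is, $r$ is a power of $q$.
- (γ) The reductions of $t_a^2$, $t_b^2$, $t_c^2$ and $t_at_bt_c$ lie in $\mathbb F_r$.

Assume (α). Then $\sum_{s\ne p}(s-1)k_s$ is even: for odd $p$ the omitted terms are even, and for $p=2$ the remaining terms are even. So (4) gives (β).

Since $\sigma_r$ reduces to $x\mapsto x^r$, (β) implies (γ).

Assume (γ). For $s\neq p$, the reduction of $t_s^2-2$ is $\zeta+\zeta^{-1}$ with $\zeta$ of order $s$. Thus $\zeta^r=\zeta^{\pm1}$, and $s$ divides $r\mp1$. It remains to check parity.

- If $p$ is odd and 2 is an entry, choose $\epsilon_2$ to make the sum even.
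- If $p$ is odd and 2 is not an entry, then $t_at_bt_c\not\equiv0$, so (γ) and (4) force the sum to be even.
- If $p=2$, then $r\ge4$ because some entry exceeds 3, and every term is even.

This proves the claim. In particular, $q$ is the least power of $p$ that fits.

### The image

**Lemma 3.** *The group $\pi(\Delta)$ contains $\mathrm{PSL}_2(\mathbb F_q)$.*

*Proof.* By §2, Dickson's theorem applies to $G$ and to every finite subgroup containing it. We first show that, after conjugation,
$$\mathrm{PSL}_2(\mathbb F_r)\subseteq G\subseteq\mathrm{PGL}_2(\mathbb F_r)\quad\text{for some power $r$ of $p$}.\tag{5}$$
This is immediate if $p=2$. In each of $A_4,S_4,A_5$, the orders of nontrivial elements lie in $\{2,3,4\}$ or in $\{2,3,5\}$. As $\mu>0$, (5) also holds when the entries are distinct.

Now let $p$ be odd and $a=b$. Then $p\nmid 2c$ by (A) and (B). We use the classical inclusion $\Delta(a,a,c)\subset\Delta(2,a,2c)$ in matrix form. The matrix $J=A-B^{-1}$ has trace zero, and Cayley–Hamilton gives
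$$AJ=JB=AB-1.$$
The eigenvalues $\xi_c^{\pm1}-1$ of $AB-1$ have nonzero reductions. Their ratio $-\xi_c$ reduces to an element of order $2c$.

Thus $J$ reduces to a projective involution that interchanges $\rho(\delta_a)$ and $\rho(\delta_b)$ by conjugation. The group $N=\langle G,J\rangle$ contains $G$ with index at most 2, and has elements of orders $a$ and $2c$. Either $2c\ge6$, or $2c=4$ and $a\ge5$. So $N$ is not $A_4$, $S_4$ or $A_5$, and is conjugate to some $\mathrm{PSL}_2(\mathbb F_r)$ or $\mathrm{PGL}_2(\mathbb F_r)$. Its elements of order $p$ lie in $G$ and generate $\mathrm{PSL}_2(\mathbb F_r)$. This proves (5).

The four numbers in (γ) are
$$\frac{(\operatorname{tr}A)^2}{\det A},\qquad\frac{(\operatorname{tr}B)^2}{\det B},\qquad\frac{(\operatorname{tr}AB)^2}{\det AB},\qquad\frac{\operatorname{tr}A\,\operatorname{tr}B\,\operatorname{tr}AB}{\det AB}.$$
These expressions are unchanged by conjugation and by rescaling $A$ and $B$. So (5) implies (γ), and $r\ge q$. Thus $\pi(\Delta)\subseteq\mathrm{PGL}_2(\mathbb F_q)$ has order at least $|\mathrm{PSL}_2(\mathbb F_q)|$. Its index is 1 for even $q$ and at most 2 for odd $q$, and the lemma follows. ∎

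### The genera

By Lemma 3, the cover $X_0\to\mathbb P^1$ has degree $q+1$, and its monodromy is the action on $\mathbb P^1(\mathbb F_q)$.

Over $\overline{\mathbb F}_p$, the element $\pi(\delta_s)$ has one fixed point if $s=p$, and two otherwise. Its nontrivial powers have the same fixed points, and Frobenius permutes these points. On $\mathbb P^1(\mathbb F_q)$ it therefore has $1+\epsilon_s$ fixed points and $k_s$ cycles of length $s$, where $q=\epsilon_s+sk_s$, with $\epsilon_s=0$ if $s=p$ and $\epsilon_s=\pm1$ otherwise. Riemann–Hurwitz gives
$$2g_0-2=-2(q+1)+\sum_s(s-1)k_s.$$
The sum is therefore even, so these $\epsilon_s$ are the unique ones in the definition of fitting. This proves (1).

The cover $X_1\to X_0$ is cyclic of degree
$$h=\frac{|G|}{q(q+1)}\in\Big\{q-1,\ \frac{q-1}2\Big\}.$$
It can branch only at elliptic points of $\Gamma_0$. These correspond to the rational fixed points just counted, and their stabilisers are conjugates of $\langle\delta_s\rangle$. The group $\pi(\Gamma_1)$ is the normal Sylow $p$-subgroup of $\pi(\Gamma_0)$. So such a stabiliser has trivial image in $\Gamma_0/\Gamma_1$ if $s=p$, and injects otherwise.

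Thus each split entry $s$ gives two branch points of index $s$, and there are no others. Riemann–Hurwitz gives (2). Theorem 2 is proved. ∎

### Finiteness

Equation (1) can be rewritten as
$$2g_0+2=(q-1)\mu+\sum_s(1-\epsilon_s)\Big(1-\frac1s\Big)\ \ge\ (q-1)\mu.\tag{6}$$
Hence $q\le 84g_0+85$. Every entry is at most $q+1$, and $g_1\ge g_0$. This proves the finiteness assertion of Theorem 1.

## 4. Counting the curves $X_0$

By Theorem 2, all primes above $p$ behave alike. We therefore count each $(a,b,c;q)$ with the *weight* $w$ of (3). The following rule evaluates it; compare [NV, Theorem 2.1].

Delete the entries equal to 2 or $p$, and let $m$ be the least common multiple of the rest. Join two remaining entries if their gcd exceeds 2, and let $\kappa$ be the number of connected components.

**Lemma 4.** *We have $w=2^{\eta-\kappa}\varphi(m)/f$. Here $\eta=0$ in the following cases, and $\eta=1$ otherwise:*

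- *some entry is 2, or all entries are odd;*
- *the even entries lie in one component, and exactly two entries have the largest 2-adic valuation.*

*Proof.* By the Chinese remainder theorem, exactly $2^\kappa$ classes $j$ modulo $m$ are $\pm1$ modulo each remaining entry. So $D=\mathbb Q(t_s^2:s\ne p)$ has degree $\varphi(m)/2^\kappa$. We have $[E':D]\le2$, and $E'=D$ in the first case.

Outside that case, write $j=e_s+sk_s$ with $e_s=\pm1$. By (4), $E'=D$ exactly when $\Sigma=\sum_{s\text{ even}}k_s$ is even for all such integers $j$. Let $2^v\parallel m$, and let $\ell$ be the number of entries divisible by $2^v$.

If all even entries have the same sign $e$, then $\Sigma\equiv\ell(j-e)/2^v\pmod 2$. Taking $j=1+m$ shows that $\ell=2$ is necessary. It is sufficient if the even entries lie in one component.

If $\ell=2$ and they do not, then some entry $s\equiv2\pmod4$ is the only even entry in its component. Take the sign $-1$ on that component and $+1$ elsewhere, with $j\equiv1\pmod{2^{v+1}}$. Then $\Sigma$ is odd. ∎

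### The range $q\le73$

For each $q$, list $s=p$ and the divisors $s\ge2$ of $q\pm1$, with their numbers $n_s$. By Theorem 2, the curves of genus $0$, $1$ and $2$ come exactly from the hyperbolic triples with
$$n_a+n_b+n_c=q+3,\quad q+1,\quad q-1$$
respectively, after discarding those that violate (B) or are fitted by a smaller power of $p$.

For $q=2$ there is no hyperbolic triple. For $q=3$, the triples $(3,3,4)$ and $(4,4,4)$ fail parity, and $(3,4,4)$ violates (B).

Table 1 covers the remaining values, with these conventions.

- The second column lists the pairs $s{:}n_s$. For odd $q$ it shows $n_2=(q+3)/2$, **which must be lowered by 1 when parity requires it**.
- For $q\ge47$ only $s\le27$ is listed, because (6) gives $\frac16-\frac1c\le\mu\le\frac6{46}$.
- Subscripts are weights, and weight 1 is omitted. Thus (2,3; 7, 8₂) means $(2,3,7)$ with weight 1 and $(2,3,8)$ with weight 2.
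- The bold number is the total weight of the cell.

For example, take $q=9$. The triple $(2,3,8)$ has sum $6+4+3$, lowered to 12, so its genus is 0. The triple $(3,3,8)$ fails parity. The triple $(3,3,4)$ has sum 12, and is kept because 3 does not fit it. The triple $(3,8,10)$ has sum 8 and genus 2. Its weight is 4, since $m=40$, $\kappa=2$, $\eta=1$ and $f=2$.

**Table 1.**

| $q$ | $s{:}n_s$ | genus 0 | genus 1 | genus 2 |
|---|---|---|---|---|
| 4 | 2:3, 3:3, 5:1 | (3,3; 5) **1** | (3,5; 5) **1** | (5,5; 5) **1** |
| 5 | 2:4, 3:2, 4:3, 5:2, 6:1 | (2,4; 5, 6) (2,5; 5) (3,4; 4) **4** | (2,5; 6) (2,6; 6) (3,4; 6₂) (3,5; 5) (4,5; 6₂) **7** | (3,6; 6) **1** |
| 7 | 2:5, 3:4, 4:2, 6:3, 7:2, 8:1 | (2,3; 7, 8₂) (2,4; 6) (2,6; 6, 7) (3,3; 4₂) (3,6; 6) **9** | (2,4; 7, 8₂) (2,6; 8₂) (2,7; 7, 8₂) (3,4; 4, 7₂) (3,6; 8₄) (3,7; 7) (4,6; 6₂) **18** | (2,8; 8₂) (3,8; 8₂) (4,4; 4₂) (4,6; 8₄) (4,7; 7₂) (6,7; 8₄) **16** |
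| 8 | 2:5, 3:3, 7:3, 9:1 | (2,3; 7) **1** | (2,3; 9) (2,7; 9₃) (3,3; 7) (3,7; 7) (7,7; 7) **7** | (3,3; 9) (3,7; 9₃) (7,7; 9₃) **7** |
| 9 | 2:6, 3:4, 4:4, 5:2, 8:3, 10:1 | (2,3; 8) (2,4; 5, 8) (2,8; 8) (3,3; 4) (4,4; 4) **6** | (2,3; 10) (2,4; 10) (2,5; 5, 8₂) (2,8; 10₂) (3,3; 5) (3,4; 5₂) (4,4; 5) (4,8; 8) **12** | (2,5; 10) (2,10; 10) (3,8; 10₄) (4,5; 5₂) (4,8; 10₄) (5,8; 8₂) **14** |
| 11 | 2:7, 3:4, 4:3, 5:4, 6:2, 10:3, 11:2, 12:1 | (2,3; 10₂) (2,4; 5₂) (2,5; 5₂, 10₂) **8** | (2,3; 11, 12₂) (2,4; 6, 10₂, 11) (2,5; 6₂, 11₂, 12₄) (2,6; 10₂) (2,10; 10₂, 11₂) (3,3; 5₂) (3,5; 5₂) (5,5; 5₂) **27** | (2,4; 12₂) (2,6; 6, 11, 12₂) (2,10; 12₄) (2,11; 11, 12₂) (3,3; 6₂) (3,4; 4, 10₄) (3,5; 6₄, 11₂) (3,10; 10₂) (4,4; 5₂) (4,5; 10₄) (5,5; 6₄) (5,10; 10₂) **40** |
| 13 | 2:8, 3:6, 4:5, 6:4, 7:2, 12:3, 13:2, 14:1 | (2,3; 7₃, 12₂, 13) (2,4; 6, 12₂) (2,6; 6) (3,3; 6₂) (3,4; 4) **13** | (2,3; 14₃) (2,4; 7₃, 13, 14₃) (2,6; 7₃, 12₂, 13) (2,12; 12₂) (3,3; 7₃) (3,4; 12₂) (3,6; 6) (4,4; 6₂) **26** | (2,6; 14₃) (2,7; 7₃, 12₆, 13₃) (2,12; 13₂, 14₆) (2,13; 13) (3,4; 14₆) (3,6; 7₆, 13₂) (3,12; 12₂) (4,4; 7₃) (4,6; 12₂) (6,6; 6₂) **47** |
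| 16 | 2:9, 3:7, 5:5, 15:3, 17:1 | (2,3; 15) **1** | (2,3; 17₂) (2,5; 15) (3,3; 15) **4** | (2,5; 17₄) (3,3; 17₂) (3,5; 15) **7** |
| 17 | 2:10, 3:6, 4:6, 6:3, 8:4, 9:2, 16:3, 17:2, 18:1 | (2,3; 8₂) (2,4; 8₂) **4** | (2,3; 9₃, 16₄, 17) (2,4; 6, 9₃, 16₄, 17) (2,8; 8₂) (3,3; 4₂) (3,4; 4) (4,4; 4₂) **24** | (2,3; 18₃) (2,4; 18₃) (2,6; 6, 8₂, 16₄) (2,8; 9₆, 16₄, 17₂) (2,16; 16₄) (3,3; 8₄) (3,4; 8₄) (4,4; 8₄) **41** |
| 19 | 2:11, 3:8, 4:5, 5:4, 6:5, 9:4, 10:2, 18:3, 19:2, 20:1 | (2,3; 9₃, 18₃) **6** | (2,3; 10₂, 19, 20₄) (2,4; 5₂, 6, 9₃) (2,5; 6₂) (2,6; 6, 9₃) (3,3; 5₂, 9₃) **24** | (2,4; 10₂, 18₃, 19) (2,5; 5₂, 9₆, 18₆) (2,6; 10₂, 18₃, 19) (2,9; 9₃, 18₃) (3,3; 10₄) (3,4; 4, 6₂) (3,6; 6) **40** |
| 23 | 2:13, 3:8, 4:6, 6:4, 8:3, 11:4, 12:2, 22:3, 23:2, 24:1 | – | (2,3; 8₂, 11₅, 22₅) **12** | (2,3; 12₂, 23, 24₄) (2,4; 6, 8₂, 11₅, 22₅) (3,3; 4₂) **22** |
| 25 | 2:14, 3:10, 4:8, 5:6, 6:6, 8:5, 12:4, 13:2, 24:3, 26:1 | (2,3; 8, 12) (3,3; 4) **3** | (2,3; 13₃, 24₂) (2,4; 8, 12) (3,3; 6) **8** | (2,3; 26₃) (2,4; 13₃, 24₂) (2,5; 8, 12) (2,6; 8, 12) (2,8; 8) (3,3; 12₂) (3,4; 5) (4,4; 4) **17** |
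| 27 | 2:15, 3:10, 4:7, 7:4, 13:4, 14:2, 26:3, 28:1 | – | (2,3; 7, 13₂, 26₂) **5** | (2,3; 14, 28₂) (2,4; 7, 13₂) **6** |
| 29 | 2:16, 3:10, 4:9, 5:6, 6:5, 7:6, 10:3, 14:4, 15:2, 28:3, 29:2, 30:1 | (2,3; 7₃) **3** | (2,3; 14₃) (2,4; 5₂, 6, 7₃) **9** | (2,3; 10₂, 15₄, 28₆, 29) (2,4; 10₂, 14₃, 28₆) (2,5; 5₂, 7₆) (2,7; 7₃) (3,4; 4) **36** |
| 31 | 2:17, 3:12, 4:8, 5:8, 6:7, 8:4, 10:5, 15:4, 16:2, 30:3, 31:2, 32:1 | (2,3; 10₂) **2** | (2,3; 8₂, 15₄, 30₄) (2,4; 5₂, 6) (2,5; 5₂, 6₂) (3,3; 4₂, 5₂) **21** | (2,3; 16₄, 31, 32₈) (2,4; 10₂) (2,5; 10₂) (2,6; 6) **18** |
| 32 | 2:17, 3:11, 11:3, 31:3, 33:1 | – | – | (2,3; 11, 31₃) **4** |
| 37 | 2:20, 3:14, 4:11, 6:8, 9:6, 12:5, 18:4, 19:2, 36:3, 37:2, 38:1 | (2,3; 9₃) **3** | (2,3; 12₂, 18₃) (2,4; 6) **6** | (2,3; 19₉, 36₆, 37) (2,4; 9₃, 12₂) (2,6; 6) (3,3; 6₂) (3,4; 4) **25** |
| 41 | 2:22, 3:14, 4:12, 5:10, 6:7, 7:6, 8:7, 10:6, 14:3, 20:4, 21:2, 40:3, 41:2, 42:1 | (2,4; 5₂) **2** | (2,3; 7₃, 8₂, 10₂) (2,5; 5₂) **9** | (2,3; 20₄) (2,4; 6, 7₃, 8₂, 10₂) (3,3; 4₂) **14** |
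| 43 | 2:23, 3:16, 4:11, 6:9, 7:8, 11:4, 14:5, 21:4, 22:2, 42:3, 43:2, 44:1 | (2,3; 7₃) **3** | (2,3; 14₃) **3** | (2,3; 11₅, 21₆, 42₆) (2,4; 6, 7₃) **21** |
| 47 | 2:25, 3:16, 4:12, 6:8, 8:6, 12:4, 16:3, 23:4, 24:2 | – | – | (2,3; 8₂) **2** |
| 49 | 2:26, 3:18, 4:14, 5:10, 6:10, 7:8, 8:8, 10:5, 12:6, 16:5, 24:4, 25:2 | – | (2,3; 12) (2,4; 5) **2** | (2,3; 10, 16₂, 24₂) **5** |
| 53 | 2:28, 3:18, 4:15, 6:9, 9:6, 13:6, 18:3, 26:4, 27:2 | – | – | (2,3; 9₃, 13₆) (2,4; 6) **10** |
| 59 | 2:31, 3:20, 4:15, 5:12, 6:10, 10:6, 12:5, 15:4, 20:3 | – | – | (2,4; 5₂) **2** |
| 61 | 2:32, 3:22, 4:17, 5:14, 6:12, 10:8, 12:7, 15:6, 20:5 | – | (2,3; 10₂) (2,4; 5₂) **4** | (2,3; 12₂, 15₄) (2,4; 6) (2,5; 5₂) **9** |
| 64 | 2:33, 3:23, 5:13, 7:11, 9:9, 13:5, 21:5 | – | – | – |
| 67 | 2:35, 3:24, 4:17, 6:13, 11:8, 17:4, 22:5 | – | – | (2,3; 11₅) **5** |
| 71 | 2:37, 3:24, 4:18, 5:16, 6:12, 7:12, 8:9, 9:8, 10:9, 12:6, 14:7, 18:4, 24:3 | – | (2,3; 7₃) **3** | (2,3; 8₂, 10₂) (2,4; 5₂) **6** |
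| 73 | 2:38, 3:26, 4:20, 6:14, 8:11, 9:10, 12:8, 18:6, 24:5 | – | (2,3; 8₂, 9₃) **5** | (2,3; 12₂) (2,4; 6) (3,3; 4₂) **5** |
| Total | | **69** | **237** | **421** |

### The range $q\ge79$

If $g_0\le 2$, then (6) gives $q\le1+6/\mu$, and hence $\mu\le1/13$. This leaves six triples. For each, Table 2 lists every $q$ with $79\le q\le 1+6/\mu$ that is the least fitting power of its prime, sorted by the genus from (1). Subscripts are again weights. Genus 0 does not occur.

**Table 2.**

| triple | bound on $q$ | genus 1 | genus 2 | genus $\ge3$ |
|---|---|---|---|---|
| (2,3,7) | 253 | 97₃, 113₃, 127₃ | 83₃, 125, 139₃, 181₃, 197₃, 211₃ | 167₃, 223₃, 239₃, 251₃ |
| (2,3,8) | 145 | 97₂ | 79₂, 89₂, 103₂, 113₂, 121 | 127₂, 137₂ |
| (2,3,9) | 109 | – | 109₃ | 89₃, 107₃ |
| (2,3,10) | 91 | – | – | 79₂, 89₂ |
| (2,3,11) | 80 | – | – | – |
| (2,4,5) | 121 | – | 89₂, 101₂ | 79₂, 109₂ |
| Total | | **11** | **32** | |

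The numbers of curves $X_0$ of genus $0$, $1$ and $2$ are therefore
$$69,\qquad 237+11=248,\qquad 421+32=453.$$
The lists in genus 0 and 1 agree with those printed in [DV].

## 5. Counting the curves $X_1$

Suppose $g_1\le2$, and apply (2). Since $q\ge4$, we have $h\ge2$, with equality only if $G\cong\mathrm{PSL}_2(\mathbb F_5)$. In particular $g_0\le1$.

The split entries can be read from the tables. An entry $s>2$ is split exactly when $s\mid q-1$. The entry 2 is split exactly when $q$ is odd and $n_2$ was not lowered. Below we write $(a,b,c;q)$, with the weight as a subscript.

**Case $g_0=1$.** A split entry would give $g_1\ge1+h/2$. This forces $G\cong\mathrm{PSL}_2(\mathbb F_5)$, with the split entry equal to 2. The only candidates are $(2,5,6;5)$ and $(2,6,6;5)$, but $\mathrm{PSL}_2(\mathbb F_5)$ has no element of order 6.

So no entry is split, and then $g_1=1$. Some entry must equal $p$, since otherwise (6) gives $2g_0+2=(q+1)\mu+4>4$. The genus 1 triples that contain $p$ and have no split entry are
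$$\begin{gathered}(2,5,6;5),\quad(3,5,5;5),\quad(2,4,7;7),\quad(2,7,7;7),\quad(2,3,9;8),\\ (2,3,10;9),\quad(3,3,5;9),\quad(2,3,11;11),\quad(2,3,7;27).\end{gathered}$$
These give **9** curves of genus 1.

**Case $g_0=0$.** The group of a cyclic cover of the sphere is generated by its inertia groups. So $h$ is the least common multiple of the split entries, and there is at least one such entry. Three split entries would give $g_1=1+h(1+\mu)>2$.

With exactly one split entry $s$, we have $h=s$ and $g_1=0$. In the genus 0 column this occurs for
$$(2,4,5;5),\quad(2,5,5;5),\quad(2,3,7;7),\quad(2,3,7;8),\quad(2,3,8;9),\quad(3,3,4;9).$$
These give **6** curves of genus 0.

With exactly two split entries $s\le s'$, we have $g_1=1+h(1-1/s-1/s')$. So $g_1\le2$ means $1/s+1/s'+1/h\ge1$. As $h=\operatorname{lcm}(s,s')$ and $s'>2$, the only solutions are
$$(s,s',h)=(2,3,6),\quad(2,4,4),\quad(3,3,3).$$
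Each gives $g_1=2$, and $q$ is $h+1$ or $2h+1$. The corresponding rows of Table 1 give
$$\begin{gathered}(2,3,8;7)_2,\quad(2,3,7;13)_3,\quad(2,3,13;13),\\ (2,4,6;5),\quad(2,4,5;9),\quad(3,3,5;4),\quad(3,3,4;7)_2.\end{gathered}$$
These give **11** curves of genus 2. This completes the proof of Theorem 1. ∎
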